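\documentclass[12pt]{amsart}

\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nub}{{\boldsymbol 0}}
\newcommand{\ab}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\eb}{{\boldsymbol e}}
\newcommand{\pb}{{\boldsymbol p}}
\newcommand{\ub}{{\boldsymbol u}}
\newcommand{\vb}{{\boldsymbol v}}
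\newcommand{\wb}{{\boldsymbol w}}
\DeclareMathOperator{\Sym}{Sym}

\title[Equivariant Graver bases via the pigeonhole principle]
{Equivariant Graver bases via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Le and R\"omer that
lattices in $\ZZ^{(\NN\times[c])}$ invariant under the infinite symmetric group
have finite equivariant Graver bases. The pigeonhole principle takes the place
of both Higman's lemma and the Gordan--Dickson lemma. The argument also yields
an explicit bound for the norms of the Graver basis elements.
\end{abstract}

\maketitle

\section{Introduction}

The Graver basis of a lattice consists of the nonzero elements that cannot be
written, without cancellation, as a sum of two nonzero lattice elements. It
originates in integer programming \cite{Gr}. Since it is in particular a Markov
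basis, it also supplies moves for the sampling algorithms of algebraic
statistics \cite{DS}. For contingency tables with one growing dimension, one is
led to lattices in $\ZZ^{(\NN\times[c])}$ that are stable under the infinite
symmetric group $\Sym$. Here $\NN$ is the set of positive integers,
$[c]=\{1,\dots,c\}$, and $\Sym$ permutes the first index.

The aim of this note is to simplify the proof of the following result of Le and
R\"omer \cite[Theorem 4.1]{LR}.
\medskip

\noindent{\bf Theorem \ref{main}.}
For any $c\in\NN$, each $\Sym$-invariant lattice
$L\subseteq\ZZ^{(\NN\times[c])}$ admits a finite equivariant Graver basis.
\medskip

The original proof doubles the number of coordinates, passes to the Hilbert
basis of a monoid, and then combines the Gordan--Dickson lemma with Higman's
lemma \cite{Hig}. The monoid can be bypassed: an argument of Aschenbrenner,
recorded in \cite[Remark 13]{SSt} for higher Lawrence liftings, applies these
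two lemmas directly and works for any invariant lattice. In both versions the
difficulty resides in Higman's lemma, and no bound is obtained. Le and R\"omer
avoid Higman's lemma for $c=1$, and they leave open whether their argument for
this case extends to larger $c$ (see the discussion after
\cite[Lemma 4.13]{LR}).

The proof given here uses no well-partial-orders and quotes no finiteness
theorem. Think of the elements of $L$ as tables with $c$ columns. Subtracting
from a table its image under a transposition shows that membership in $L$ is
decided by two conditions in $\ZZ^c$, one on the rows and one on their sum
(Lemma~\ref{rows}). By the pigeonhole principle, a family of short vectors with
sum in a given lattice of $\ZZ^c$ breaks into small families with the same
property (Lemma~\ref{partition}). Applying this fact once for each condition
proves the theorem. Keeping track of the constants gives an explicit bound
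(Proposition~\ref{bound}).

Each of these steps has predecessors. For lattices generated by finitely many
orbits, Lemma~\ref{rows} is contained in a result of Hofman, Leroux and Totzke
on data vectors \cite[Theorem 15]{HLT}, and for $c=1$ the transposition trick
appears in \cite[Lemma 4.6]{LR}. The scheme of first cutting the rows and then
counting the pieces is due to Santos and Sturmfels \cite[Theorem 3]{SSt} and
Ho\c{s}ten and Sullivant \cite[Section 3]{HoS}. They treat kernels of block
matrices and use the finiteness of ordinary Graver bases twice. Closest to our
argument is the version of Eisenbrand, Hunkenschr\"oder and Klein
\cite[Lemmas 2 and 3]{EHK}, which also concerns kernels and rests on the
Steinitz lemma. The idea of applying the pigeonhole principle to a lattice path
that stays near a segment is known from Pottier's bound for linear Diophantine
systems \cite{Po}. Our contribution is to show that these ideas suffice for all
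invariant lattices, kernels or not, and that together they give a complete
proof of about one page.

The note has three further sections. Section~\ref{sec-lattices} fixes the
notation and describes invariant lattices. Theorem~\ref{main} is proved in
Section~\ref{sec-finiteness}. The explicit bound, which is not needed for that
proof, is derived in Section~\ref{sec-bounds}.

\section{Invariant lattices}
\label{sec-lattices}

In this section we recall the notions that occur in the theorem and then
describe an invariant lattice by means of two lattices in $\ZZ^c$.

\subsection{Equivariant Graver bases}

Fix $c\in\NN$ and put $I=\NN\times[c]$. We regard an element $\ub=(u_{i,j})$ of
the free abelian group $\ZZ^{(I)}$ as a table with \emph{rows}
$\ub_1,\ub_2,\ldots\in\ZZ^c$, only finitely many of which are nonzero. Let
$s(\ub)=\sum_i\ub_i$ be the sum of the rows. For $\ab\in\ZZ^c$, the table with
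$i$-th row $\ab$ and all other rows zero is denoted by $\iota_i(\ab)$. The
\emph{norm} $\|\cdot\|$ of a vector or a table is the sum of the absolute
values of its entries.

The group $\Sym$ of permutations of $\NN$ that move finitely many elements acts
on $\ZZ^{(I)}$ by permuting rows. A \emph{lattice} is a subgroup of $\ZZ^{(I)}$
or $\ZZ^c$. A lattice $L\subseteq\ZZ^{(I)}$ is \emph{$\Sym$-invariant} if
$\sigma(L)\subseteq L$ for all $\sigma\in\Sym$. We write $\vb\sqsubseteq\ub$ if
$u_{i,j}v_{i,j}\ge0$ and $|v_{i,j}|\le|u_{i,j}|$ for all $(i,j)\in I$.

\begin{definition}
The \emph{Graver basis} $\G$ of a lattice $L\subseteq\ZZ^{(I)}$ is the set of
$\sqsubseteq$-minimal elements of $L\setminus\{\nub\}$. If $L$ is
$\Sym$-invariant, an \emph{equivariant Graver basis} of $L$ is a subset
$\B\subseteq L$ whose orbits have union $\Sym(\B)=\G$.
\end{definition}

Since $\Sym$ preserves $\sqsubseteq$, the Graver basis of a $\Sym$-invariant
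lattice is a union of orbits.

\subsection{Rows and their sums}

To a $\Sym$-invariant lattice $L\subseteq\ZZ^{(I)}$ we attach the sets
\[
A=\{\ub_1\mid\ub\in L\}
\quad\text{and}\quad
B=\{s(\ub)\mid\ub\in L\}.
\]
Both are homomorphic images of $L$, hence lattices in $\ZZ^c$. They determine
$L$, as the next lemma shows.

\begin{lemma}
\label{rows}
A table $\ub\in\ZZ^{(I)}$ belongs to $L$ if and only if all its rows lie in $A$
and $s(\ub)\in B$.
\end{lemma}

\begin{proof}
The conditions are necessary because any row can be permuted to the first
position. For the converse, let $\ab\in A$, say $\ab=\wb_1$ with $\wb\in L$.
Choose $j>1$ with $\wb_j=\nub$, and let $\tau$ swap $1$ and $j$. Then
\[
\iota_1(\ab)-\iota_j(\ab)=\wb-\tau(\wb)\in L.
\]
By invariance, $\iota_i(\ab)\equiv\iota_1(\ab)\pmod L$ for all $i\in\NN$.
Summing over the rows, we see that every table $\ub$ with rows in $A$ satisfies
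$\ub\equiv\iota_1(s(\ub))\pmod L$. If moreover $s(\ub)=s(\vb)$ for some
$\vb\in L$, then $\ub\equiv\iota_1(s(\vb))\equiv\vb\pmod L$, and so $\ub\in L$.
\end{proof}

\begin{example}
Let $c=1$ and let $L$ be generated by the orbits of $(1,3,5)$ and $(2,4,6)$.
Then $A=\ZZ$ and $B=9\ZZ+12\ZZ=3\ZZ$, so $L$ consists of all $\ub$ with
$s(\ub)\in3\ZZ$. An element with entries of both signs lies above a permutation
of $(1,-1)$. A nonnegative element of $L\setminus\{\nub\}$ is minimal exactly
when its norm is $3$. Hence
\[
(1,-1),\quad\pm(3),\quad\pm(1,2),\quad\pm(1,1,1)
\]
form an equivariant Graver basis. The elements $\pm(1,1,1)$ should be added to
the list given for this lattice in \cite[Example 4.10]{LR}.
\end{example}

\section{Finiteness of equivariant Graver bases}
\label{sec-finiteness}

This section is devoted to the main result.

\begin{theorem}
\label{main}
For any $c\in\NN$, each $\Sym$-invariant lattice
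$L\subseteq\ZZ^{(\NN\times[c])}$ admits a finite equivariant Graver basis.
\end{theorem}

We first note a consequence. It is the statement \cite[Lemma 4.13]{LR} for
which Higman's lemma was originally invoked. Recall that the \emph{Hilbert
basis} of a submonoid of $\ZZ_{\ge0}^{(I)}$ is its set of irreducible elements,
that is, of nonzero elements that are not sums of two nonzero elements.

\begin{corollary}
If $L\subseteq\ZZ^{(I)}$ is a $\Sym$-invariant lattice, then the Hilbert basis
of $M=L\cap\ZZ_{\ge0}^{(I)}$ is a union of finitely many orbits.
\end{corollary}

\begin{proof}
Let $\ub\in M$ be irreducible and let $\vb\in L\setminus\{\nub\}$ satisfy
$\vb\sqsubseteq\ub$. Then $\vb,\ub-\vb\in M$, which forces $\vb=\ub$. Thus the
Hilbert basis is an invariant subset of the Graver basis of $L$, and
Theorem~\ref{main} applies.
\end{proof}

The proof of the theorem needs one more lemma, which involves no symmetry.
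Families of vectors are allowed to contain repetitions.

\begin{lemma}
\label{partition}
For every lattice $\Lambda\subseteq\ZZ^c$ and every $D\in\NN$ there is a number
$N=N(\Lambda,D)\in\NN$ with the following property. Any finite family of
vectors in $\ZZ^c$ of norm at most $D$ whose sum lies in $\Lambda$ can be
partitioned into subfamilies, each having at most $N$ members and sum in
$\Lambda$.
\end{lemma}

\begin{proof}
Choose $\bb_1,\dots,\bb_r\in\Lambda$ forming a basis of the real span
$\RR\Lambda$, and set
\[
\beta=\|\bb_1\|+\dots+\|\bb_r\|,
\qquad
\rho=\sum_{\ab\in\ZZ^c,\ \|\ab\|\le D}\|\ab\|.
\]
Rounding coefficients shows that each point of $\RR\Lambda$ is within distance
$\beta$ of $\Lambda$. Let $N$ be the number of vectors in $\ZZ^c$ of norm at
most $\rho+\beta$.

We use induction on the size $n$ of the family, the case $n\le N$ being
trivial. Let $n>N$. If a vector $\ab$ occurs $m_\ab\ge1$ times, label its
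copies by $1/m_\ab,\,2/m_\ab,\dots,1$. List the whole family in order of weakly
increasing labels, and let $\pb_l$ be the sum of the first $l$ members. In
particular, $\pb_n=\sum_\ab m_\ab\ab\in\Lambda$.

Fix $l\in[n]$ and let $t$ be the label of the $l$-th member. The first $l$
members include all those with label less than $t$ and none with label greater
than $t$. So the number of copies of $\ab$ among them lies between $tm_\ab-1$
and $tm_\ab$, whence
\[
\|\pb_l-t\pb_n\|\le\rho.
\]
As $t\pb_n\in\RR\Lambda$, it follows that $\pb_l$ is congruent modulo $\Lambda$
to an integer vector of norm at most $\rho+\beta$. By the pigeonhole principle,
$\pb_l\equiv\pb_{l'}\pmod\Lambda$ for some $1\le l<l'\le N+1$. The members in
positions $l+1,\dots,l'$ form a nonempty subfamily of size at most $N$ with sum
in $\Lambda$. The remaining members also have their sum in $\Lambda$, and the
induction hypothesis applies to them.
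\end{proof}

We can now prove the theorem by using this lemma first for $A$ and then for
$B$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N_1=N(A,1)$ and $N_2=N(B,N_1)$. Let $\ub$ be an element of the Graver
basis $\G$ of $L$. We claim that
\begin{equation}
\label{eq-norm}
\|\ub\|\le N_1N_2.
\end{equation}

Write each row $\ub_i\in A$ as a sum of $\|\ub_i\|$ signed unit vectors, so
that no cancellation occurs. By Lemma~\ref{partition}, these unit vectors can
be grouped into nonempty parts of size at most $N_1$ with sums in $A$. Doing
this in every nonzero row gives
\[
\ub=\iota_{i_1}(\ab_1)+\dots+\iota_{i_n}(\ab_n)
\quad\text{with }\ \ab_k\in A\ \text{ and }\ 0<\|\ab_k\|\le N_1.
\]
There is no cancellation in this sum either. Therefore, every nonempty subsum
$\vb$ satisfies $\nub\ne\vb\sqsubseteq\ub$.

Now $\ab_1+\dots+\ab_n=s(\ub)\in B$. Applying Lemma~\ref{partition} again, we
find a nonempty set $K\subseteq[n]$ with $|K|\le N_2$ and
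$\sum_{k\in K}\ab_k\in B$. The subsum $\vb=\sum_{k\in K}\iota_{i_k}(\ab_k)$ has
its rows in $A$ and $s(\vb)\in B$, so $\vb\in L$ by Lemma~\ref{rows}. The
minimality of $\ub$ yields $\ub=\vb$, and \eqref{eq-norm} follows.

By \eqref{eq-norm}, each element of $\G$ has at most $N_1N_2$ nonzero rows, so
it can be permuted to a table supported on the first $N_1N_2$ rows. Only
finitely many such tables satisfy \eqref{eq-norm}, and those lying in $\G$ form
an equivariant Graver basis of $L$.
\end{proof}

\begin{remark}
If one takes the Gordan--Dickson lemma for granted and does not ask for a bound,
then Lemma~\ref{partition} is immediate. Indeed, the multiplicity vectors
$(m_\ab)_{\|\ab\|\le D}$ of the nonempty families that cannot be partitioned
further are pairwise incomparable in the componentwise order, so there are only
finitely many of them.
\end{remark}

\section{Bounds for equivariant Graver bases}
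\label{sec-bounds}

We close by making \eqref{eq-norm} explicit. The resulting bound depends only
on $c$ and the norms of the generators, and it is polynomial in these norms
when $c$ is fixed. We have not tried to optimize it.

\begin{proposition}
\label{bound}
Let $\Delta\in\NN$ and let $L\subseteq\ZZ^{(I)}$ be generated by the
$\Sym$-orbits of tables of norm at most $\Delta$. Then every element of the
Graver basis of $L$ has norm at most $(21c\Delta)^{3c^3}$.
\end{proposition}

\begin{proof}
The lattice $A$ is generated by the rows of the given tables, and $B$ by their
images under $s$. All these vectors have norm at most $\Delta$. For
$\Lambda\in\{A,B\}$ we choose $\bb_1,\dots,\bb_r$ in the proof of
Lemma~\ref{partition} among these generators. Then $\beta\le c\Delta$, and so
\[
N(\Lambda,D)\le(2\rho+2c\Delta+1)^c.
\]
For $D=1$ we have $\rho=2c$, which gives $N_1\le P$, where $P=(7c\Delta)^c$.
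For $D=N_1$ we have $\rho\le P(2P+1)^c\le P(3P)^c$. Since $2c\Delta+1\le P$,
this gives $N_2\le(3P)^{c(c+1)}$. Finally, $3P\le(21c\Delta)^c$, and hence
\[
N_1N_2\le(3P)^{c^2+c+1}\le(21c\Delta)^{3c^3}.
\]
The assertion now follows from \eqref{eq-norm}.
\end{proof}

\end{document}
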